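\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cQ}{{\mathcal{Q}}}
\newcommand{\qq}{\Z_2\Z_4\cQ_8}
\newcommand{\rk}{\operatorname{rk}}

\title{Separating homomorphic, abelian and mixed-linear\\ secret sharing schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A secret sharing scheme is homomorphic if the vectors formed by a secret and its shares are a subgroup of a product of finite groups. These schemes include the abelian ones, which in turn include the mixed-linear ones, that is, the products of linear schemes over finite fields. It has been an open problem whether either inclusion improves the information ratio of some access structure.

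We prove that both do, by unbounded factors. Using subgroups of products of $\Z_2$ and the quaternion group $\cQ_8$, we share one bit among $n$ parties with shares of at most four bits, for an access structure on which every abelian scheme has information ratio $\Omega(n^{1/10})$. We also give abelian schemes with shares of $O(\log n)$ bits, for access structures on which every mixed-linear scheme has information ratio $2^{\Omega(n^{1/20})}$. All the schemes are perfect, and the lower bounds hold for secrets of any size.
\end{abstract}

\section{Introduction}

Many applications of secret sharing need that the product of the shares of two secrets be a sharing of the product of the secrets. Schemes with this property were introduced by Benaloh \cite{Ben} and are called homomorphic. From the point of view of Coding Theory they are group codes with one distinguished coordinate \cite{KKP}, and the familiar examples are the linear codes. Jafari and Khazaei \cite{JK} proved that an access structure with an ideal homomorphic scheme has an ideal linear one. They also proved that, outside the ideal case, running linear schemes over different fields side by side can give a better information ratio than any single field. They called these products mixed-linear. So we have three classes,
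$$\text{mixed-linear}\ \subseteq\ \text{abelian}\ \subseteq\ \text{homomorphic},$$
and the problem is to decide whether the two larger ones ever achieve a better information ratio. P\'alfy and Szab\'o \cite{PS} showed that lattices of normal subgroups can violate an identity valid for all abelian groups. Recently Khazaei \cite{Kha} separated the abelian and the homomorphic entropy cones, and pointed out that an advantage of homomorphic over mixed-linear schemes for a fixed access structure was still missing. In this paper we obtain such an advantage for each of the two inclusions.

Our starting point is the \emph{swapper}, which del R\'{\i}o and Rif\`a \cite{dRR} introduced to study the rank and the kernel of $\qq$-codes and to exhibit codes of this kind with no $\Z_2\Z_4$-linear structure. It is the bilinear term by which the group operation differs from the addition of binary vectors. We recall it in Section~\ref{sec:prel}, together with the definitions on secret sharing.

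In Section~\ref{sec:rank} we prove a lower bound for abelian schemes. It adapts the rank measure of Razborov \cite{Raz}, which was applied to linear schemes in \cite{Gal} and to linear schemes with long secrets in \cite{BBPT}. The new point is that comparing a rank modulo $p$ with ranks over $\Q$ covers abelian $p$-groups of every exponent. We evaluate the bound with the lifting method of Pitassi and Robere \cite{PR}.

Section~\ref{sec:Q8} deals with non-abelian schemes. We place eight quaternionic coordinates so that their swappers add up to the polar form of a quadratic function. The secret is then a homomorphic function of the shares which is not a sum of contributions of the individual parties. This leads to Theorem~\ref{theo:Q8}, where shares of four bits are enough but abelian schemes need ratio $\Omega(n^{1/10})$. We also show that the gap for $\qq$-codes with a one-bit secret and bounded shares is $O(n)$. Our $3\times3$ configuration is related to the square of Mermin and Peres \cite{Mer}. The Pauli group has also been used in \cite{BG} to obtain a predicate that embeds in a group but in no abelian group.

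In Section~\ref{sec:ab} we separate abelian from mixed-linear schemes. By Theorem~\ref{theo:ab} and Corollary~\ref{coro:ab}, the gap is polynomial for $\Z_2\Z_4$-codes and becomes $2^{\Omega(n^{1/20})}$ with larger cyclic $2$-groups. Separations between linear schemes over different fields are known \cite{BW,PR,GKRS}, and joining two of them gives an access structure which is hard for every field \cite{BW}. The efficient scheme obtained in that way is not homomorphic, because its two halves put different group structures on the secret. We realize both halves with $2$-groups. The two combinatorial ingredients are due to Grigoriev \cite{Gri} and to Beame and Riis \cite{BR}; the second is also behind the separation of real from finite-field span programs in \cite{GKRS}. We prove both in the form that we need.

\section{Preliminaries}\label{sec:prel}

All the groups of secrets and shares are finite. We write $\be$ for the identity of a group, or $0$ in additive notation, and $[K]=\{1,\dots,K\}$. The rank of a matrix over $\Q$ is denoted by $\rk$, and the rank modulo a prime $p$ by $\rk_p$.

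Let $P$ be a set of $n$ parties. A \emph{homomorphic scheme} on $P$ is a subgroup
$$\cC\le G_0\times\prod_{i\in P}G_i$$
which projects onto $G_0\neq\{\be\}$. To share a secret $s\in G_0$, the dealer takes a uniformly random codeword $c\in\cC$ with $c_0=s$ and gives $c_i$ to party $i$. For $A\subseteq P$ let $c_A=(c_i)_{i\in A}$. The set $A$ is
\begin{itemize}
\item \emph{qualified} if $c_A=\be$ implies $c_0=\be$, for $c\in\cC$;
\item \emph{unqualified} if for every $s\in G_0$ there is $c\in\cC$ with $c_A=\be$ and $c_0=s$.
\end{itemize}
The first condition says that $c_A$ determines the secret, necessarily through a homomorphism. The second says that the distribution of $c_A$ does not depend on the secret. The scheme is \emph{perfect} if every set is qualified or unqualified. In that case the family $\Gamma$ of qualified sets is its \emph{access structure}, and we call $\cC$ a scheme \emph{for} $\Gamma$. Since $\{c_0: c\in\cC,\ c_A=\be\}$ is a subgroup of $G_0$, every scheme with $G_0=\Z_2$ is perfect.

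We put
$$\sigma_i=\frac{\log|G_i|}{\log|G_0|}\qquad\text{and}\qquad \tau(\cC)=\sum_{i\in P}\sigma_i.$$
The \emph{information ratio} of $\cC$ is $\max_i\sigma_i$ and its \emph{average information ratio} is $\tau(\cC)/n$. The ratios of $\Gamma$ for a class of schemes are the infima over the schemes for $\Gamma$ in that class. Our theorems give upper bounds for the maximum and lower bounds for the average, so they apply to both measures.

A scheme is \emph{abelian} if $G_0$ and all the $G_i$ are abelian. It is \emph{linear} if they are vector spaces, of any dimensions, over one finite field and $\cC$ is a subspace. It is \emph{mixed-linear} if it is a direct product of linear schemes over possibly different fields. We speak of a \emph{$\qq$-scheme} when all the groups are products of copies of $\Z_2$, $\Z_4$ and $\cQ_8$.

\begin{lemm}\label{lemm:sylow}
Let $\Gamma$ be an access structure and let $t>0$. Suppose that, for every prime $p$, all the schemes for $\Gamma$ over abelian $p$-groups (respectively, all the $\Z_p$-linear schemes for $\Gamma$) satisfy $\tau\ge t$. Then all the abelian (respectively, mixed-linear) schemes for $\Gamma$ satisfy $\tau\ge t$.
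\end{lemm}

\begin{proof}
An abelian scheme is the product of its Sylow subgroups $\cC_p\le G_{0,p}\times\prod_i G_{i,p}$. Each $\cC_p$ with $G_{0,p}\ne0$ is a scheme for $\Gamma$, and it is $\Z_p$-linear if $\cC$ is mixed-linear. Hence $\sum_i\log|G_{i,p}|\ge t\log|G_{0,p}|$ for all $p$, and we add these inequalities.
\end{proof}

Let $\cC^1$ and $\cC^2$ be schemes with secret group $\Z_2$, for access structures $\Gamma^1$ and $\Gamma^2$ on disjoint sets $P^1$ and $P^2$. Their \emph{join} is the scheme
$$\{(s,c,c') : (s,c)\in\cC^1,\ (s,c')\in\cC^2\}.$$
A set $A$ is qualified in the join if and only if $A\cap P^1\in\Gamma^1$ or $A\cap P^2\in\Gamma^2$. By deleting coordinates, any scheme for this access structure gives a scheme for $\Gamma^1$ and a scheme for $\Gamma^2$.

Finally we recall the swapper. If $\Phi$ is the Gray map of $\Z_4$ or $\cQ_8$, the swapper of $x$ and $y$ is the element with image $\Phi(x)+\Phi(y)+\Phi(xy)$. It has order at most two and it is a homomorphism in each argument \cite[Section 3]{dRR}. We will use it in coordinates. Given a bilinear form $\beta$ on $\Z_2^m$, let $E(\beta)$ be the group on the set $\Z_2^m\times\Z_2$ with product
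\begin{equation}\label{eq:E}
(u,c)(u',c')=(u+u',\,c+c'+\beta(u,u')).
\end{equation}
We call $\beta$ the swapper of $E(\beta)$ and $c$ the \emph{central bit} of $(u,c)$. For $m=0$ we get $\Z_2$. The swapper $u_1u'_1$ gives $\Z_4$, and the swapper $u_1u'_1+u_1u'_2+u_2u'_2$ gives $\cQ_8$.

\section{Properties of abelian schemes. Rank and information ratio}\label{sec:rank}

In this section we reduce the separation problem to the construction of certain finite configurations. We begin with the rank bound. Its second item is the argument of \cite{Raz,Gal,BBPT} over a field.

\begin{lemm}[Lower bound for the shares]\label{lemm:rank}
Let $\cC$ be a scheme over abelian $p$-groups, let $(T_x)_{x\in X}$ be qualified sets and let $(B_y)_{y\in Y}$ be unqualified sets. Let $M$ be an integer matrix indexed by $X\times Y$. For $i\in P$, let $M_i$ be the submatrix with rows $\{x:i\in T_x\}$ and columns $\{y:i\notin B_y\}$. Then
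\begin{enumerate}
\item $\rk_p M\le\sum_{i}\sigma_i\rk M_i$;
\item if $\cC$ is $\Z_p$-linear, then $\rk_p M\le\sum_{i}\sigma_i\rk_p M_i$.
\end{enumerate}
\end{lemm}

\begin{proof}
Item 1. Let $d(G)$ be the minimum number of generators of $G$ and put $d_i=d(G_i)$. We first show that
\begin{equation}\label{eq:gens}
d_0\rk_p M\le\sum_{i\in P} d_i\rk M_i .
\end{equation}
From a decomposition of $G_0$ into $d_0$ cyclic factors we obtain elements $s_b\in G_0$ and homomorphisms $\chi_a:G_0\to\Q/\Z$, for $a,b\in[d_0]$, with $\chi_a(s_b)=\delta_{ab}/p$.

As $T_x$ is qualified, $c_{T_x}\mapsto\chi_a(c_0)$ is a homomorphism on a subgroup of $\prod_{i\in T_x}G_i$. This product is abelian and $\Q/\Z$ is divisible, so the homomorphism extends to the whole product. Thus there are homomorphisms $\chi_{x,a,i}:G_i\to\Q/\Z$, equal to zero for $i\notin T_x$, such that
\begin{equation}\label{eq:split}
\chi_a(c_0)=\sum_{i\in P}\chi_{x,a,i}(c_i)\qquad\text{for all } c\in\cC .
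\end{equation}
As $B_y$ is unqualified, there is a codeword $c^{y,b}$ with secret $s_b$ which is zero on $B_y$.

Fix epimorphisms $\Z^{d_i}\to G_i$. Lift $\chi_{x,a,i}$ to a homomorphism $\lambda_{x,a,i}:\Z^{d_i}\to\Q$ and lift $c_i^{y,b}$ to a vector $\gamma_{y,b,i}\in\Z^{d_i}$, always lifting zero to zero. Define the rational matrices
$$L_i\big((x,a),(y,b)\big)=p\,\lambda_{x,a,i}(\gamma_{y,b,i}).$$
Then $\rk L_i\le d_i$, and an entry of $L_i$ is zero unless $i\in T_x$ and $i\notin B_y$. By (\ref{eq:split}), the entries of $\sum_iL_i$ are integers congruent to $\delta_{ab}$ modulo $p$.

Let $N_i$ be obtained from $L_i$ by multiplying the entry $((x,a),(y,b))$ by $M(x,y)$. Only entries of $M_i$ are involved, and the rank of an entrywise product is at most the product of the ranks. Hence $\rk N_i\le d_i\rk M_i$. On the other hand, $N=\sum_iN_i$ is an integer matrix congruent to $M\otimes I_{d_0}$ modulo $p$. So $\rk N\ge\rk_pN=d_0\rk_pM$, and (\ref{eq:gens}) follows.

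Now consider $p^h\cC\le p^hG_0\times\prod_ip^hG_i$, for $h\ge0$. The sets $T_x$ are still qualified, because $p^h\cC\subseteq\cC$. The sets $B_y$ are still unqualified, as we see by multiplying the corresponding codewords by $p^h$. Therefore
$$d(p^hG_0)\rk_pM\le\sum_i d(p^hG_i)\rk M_i,$$
which is trivially true also when $p^hG_0=0$. We add over $h$ and use that $\sum_{h\ge0} d(p^hG)=\log_p|G|$ for every abelian $p$-group $G$.

Item 2. Take a basis $(s_b)$ of $G_0$ and its dual basis $(\chi_a)$. Then (\ref{eq:split}) holds with $\Z_p$-linear forms $\chi_{x,a,i}$. Let $L_i$ have the entries $\chi_{x,a,i}(c_i^{y,b})\in\Z_p$. The proof of (\ref{eq:gens}) now applies with all the ranks over $\Z_p$, and $\sigma_i=d_i/d_0$.
\end{proof}

\begin{defi}
A \emph{local system} with $v$ variables and width $w$ is a finite family of maps $\varphi_j:\{0,1\}^{S_j}\to H_j$, $j\in J$, where $S_j\subseteq[v]$, $|S_j|\le w$ and $H_j$ is a finite group, with the following property. On some subgroup of $\prod_jH_j$ containing all the elements
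$$\varphi(z)=\big(\varphi_j(z|_{S_j})\big)_{j\in J},\qquad z\in\{0,1\}^v,$$
there is a homomorphism $f$ to $\Z_2$ such that $f(\varphi(z))=1$ for every $z$.
\end{defi}

A local system and a positive integer $K$ give a scheme as follows. The parties are the triples $(j,\xi,\eta)$ with $j\in J$, $\xi\in[K]^{S_j}$ and $\eta\in[K]^{w-|S_j|}$. So there are $n=|J|K^w$ of them. The share group of $(j,\xi,\eta)$ is $H_j$, and the index $\eta$ only serves to repeat shares. Let $Y$ be the set of $v\times K$ matrices with entries in $\{0,1\}$. For $y\in Y$, $S\subseteq[v]$ and $\xi\in[K]^S$, put $y[\xi]=(y_{l,\xi_l})_{l\in S}$. Define $c^y$ by
$$c^y_0=1\in\Z_2,\qquad c^y_{(j,\xi,\eta)}=\varphi_j(y[\xi]).$$
Let $\cC(\varphi,K)$ be the group generated by all the $c^y$. It is a perfect homomorphic scheme with secret group $\Z_2$. We denote its access structure by $\Gamma(\varphi,K)$.

The next notion is the design of Nullstellensatz proof complexity. We write $z^T=\prod_{l\in T}z_l$.

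\begin{defi}
Let $R$ be $\Z$ or $\Z_p$ and let $D\ge1$. An \emph{$R$-design of order $D$} for a local system is a function $\mu:\{0,1\}^v\to R$ such that $\sum_z\mu(z)=1$ and
\begin{equation}\label{eq:design}
\sum_{z:\ z|_{S_j}=\alpha}\mu(z)\,z^T=0
\end{equation}
whenever $\varphi_j(\alpha)\ne\be$, $T\subseteq[v]\setminus S_j$ and $|T|<D$.
\end{defi}

The computation of ranks in the following proof follows \cite{PR}.

\begin{prop}\label{prop:lift}
Let $\varphi$ be a local system with $v$ variables and width $w$, let $K\ge2v$ and let $\cC$ be a scheme for $\Gamma(\varphi,K)$. Assume that one of the following conditions holds.
\begin{enumerate}
\item $\cC$ is abelian and $\varphi$ has a $\Z$-design of order $D$.
\item $\cC$ is $\Z_p$-linear and $\varphi$ has a $\Z_p$-design of order $D$.
\end{enumerate}
Then $\tau(\cC)\ge 2^{-w-1}K^w(K/v)^D$.
\end{prop}

\begin{proof}
By Lemma~\ref{lemm:sylow}, we may assume also in the first case that the groups of $\cC$ are $p$-groups. For each pair $(j,\xi)$, select a party $(j,\xi,\eta)$ whose ratio in $\cC$ is smallest, and call that ratio $\sigma_{j,\xi}$. Then
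\begin{equation}\label{eq:copies}
\tau(\cC)\ge\sum_{j,\xi}K^{w-|S_j|}\sigma_{j,\xi}.
\end{equation}

For $x\in X=[K]^v$, let $T_x$ consist of the parties selected for the pairs $(j,x|_{S_j})$, $j\in J$. The restriction of $c^y$ to $T_x$ is $\varphi(y[x])$. Hence $c_0=f(c_{T_x})$ holds for the generators of $\cC(\varphi,K)$, and so for all its elements. Thus $T_x$ is qualified. For $y\in Y$, let $B_y$ be the set of parties at which $c^y$ is the identity. It is unqualified, since $c_0^y=1$.

Let $\mu$ be the design and let $F(z)=(-1)^{|z|}\mu(z)$, where $|z|$ is the Hamming weight. We take
$$M(x,y)=F(y[x]),$$
with entries lifted to $\Z$ in the second case. Recall that a function $g$ on a binary cube has a unique expression as a multilinear polynomial, and that the coefficient of $z^I$ is the sum of $(-1)^{|I|-|z|}g(z)$ over the vectors $z$ supported in $I$.

The coefficient of $z^{[v]}$ in $F$ is $\pm\sum_z\mu(z)=\pm1$. So the row $x$ of $M$, as a polynomial in $y$, contains the monomial $\prod_{l=1}^v y_{l,x_l}$ with coefficient $\pm1$. No other row contains this monomial. Therefore $\rk_pM=K^v$.

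If the party $i$ has not been selected, then $M_i$ is empty. Let $i$ be the party selected for $(j,\xi)$ and put $W=[v]\setminus S_j$. The rows of $M_i$ are the $x$ which extend $\xi$. Its columns split into at most $2^w$ classes according to $\alpha=y[\xi]$, and $\varphi_j(\alpha)\ne\be$ in each class. Let $F_\alpha$ be the function on $\{0,1\}^W$ obtained from $F$ by fixing $z|_{S_j}=\alpha$. The coefficient of $z^I$ in $F_\alpha$ is
$$\pm\sum_{z:\ z|_{S_j}=\alpha}\mu(z)\prod_{l\in W\setminus I}(1-z_l),$$
and by (\ref{eq:design}) it is zero if $|W\setminus I|<D$. Hence, on the class $\alpha$, every row of $M_i$ is a combination of monomials $\prod_{l\in I}y_{l,k_l}$ with $I\subseteq W$, $|W\setminus I|\ge D$ and $k_l\in[K]$. Since $K\ge2v$, the number of these monomials is at most
$$\sum_{m\ge D}v^mK^{|W|-m}\le 2K^{v-|S_j|}(v/K)^D .$$
So $M_i$ has rank at most $2^{w+1}K^{v-|S_j|}(v/K)^D$, over $\Q$ in the first case and over $\Z_p$ in the second. Lemma~\ref{lemm:rank} and (\ref{eq:copies}) give
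$$K^v\le 2^{w+1}(v/K)^D\sum_{j,\xi}K^{v-|S_j|}\sigma_{j,\xi}\le 2^{w+1}(v/K)^DK^{v-w}\,\tau(\cC).\qedhere$$
\end{proof}

\begin{rema}\label{rema:extend}\rm
Identify $\Z_2$ with $\{0,\frac12\}\subseteq\Q/\Z$. If a local system has a $\Z$-design, then $f$ does not extend to a homomorphism $\prod_jH_j\to\Q/\Z$. Otherwise $\frac12=\sum_jf_j(\varphi_j(z|_{S_j}))$ for all $z$, with $f_j(\be)=0$, and multiplying by $\mu(z)$ and adding over $z$ would give $\frac12=0$. So the first case of Proposition~\ref{prop:lift} can only occur when some $H_j$ is non-abelian.
\end{rema}

\section{Non-abelian $\qq$-schemes}\label{sec:Q8}

In this section we construct a local system with a $\Z$-design. On $\Z_2^3$ consider the swappers
$$\beta(a,b)=\sum_{i\le j}a_ib_j\qquad\text{and}\qquad\beta^*(a,b)=\beta(b,a).$$
The elements $(a,c)$ of $E(\beta)$ with $a_3=0$ form a copy of $\cQ_8$, and $((1,1,1),0)$ is a central involution outside it. Hence $E(\beta)\cong\Z_2\times\cQ_8$. The same holds for $E(\beta^*)$, which is the opposite group.

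Let $u=(u_{rs})$ be a $3\times3$ matrix over $\Z_2$. We denote its rows by $u_1,u_2,u_3$ and its columns by $u^1,u^2,u^3$. Let $\rho(u)\in\Z_2^3$ be the vector of row sums and $\kappa(u)\in\Z_2^3$ the vector of column sums. Define
$$q(u)=\sum_{r<r',\ s>s'}u_{rs}u_{r's'},$$
the parity of the number of inversions of $u$.

\begin{lemm}\label{lemm:swap}
For all $u$ and $u'$ we have
\begin{align*}
q(u+u')+q(u)+q(u')={}&\beta(\rho(u),\rho(u'))+\sum_{r=1}^3\beta^*(u_r,u'_r)\\
&+\beta(\kappa(u),\kappa(u'))+\sum_{s=1}^3\beta^*(u^s,{u'}^s).
\end{align*}
\end{lemm}

\begin{proof}
Both sides are bilinear, so we compare the coefficients of $u_{rs}u'_{r's'}$. In the first line of the right-hand side, $\beta$ contributes $1$ if $r\le r'$, and the sum contributes $1$ if $r=r'$ and $s\ge s'$. So this line contributes $1$ exactly when $(r,s)$ comes strictly before $(r',s')$ as the matrix is read row by row. In the same way, the second line contributes $1$ exactly when $(r,s)$ comes strictly before $(r',s')$ as the matrix is read column by column. The two orders disagree if and only if $(r-r')(s-s')<0$. These are the pairs that occur on the left-hand side.
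\end{proof}

\begin{prop}\label{prop:Q8}
There is a local system with $v=w=|J|=10$, whose groups are $\Z_2\times\cQ_8$ and $\Z_2$, which has a $\Z$-design of order $1$.
\end{prop}

\begin{proof}
The variables are the nine entries of $u$ and one more bit $t$. The ten maps are given in the following table.
\begin{center}
\begin{tabular}{c|c|c}
value of $\varphi_j$ & $H_j$ & $S_j$\\\hline
$(u_r,0)$, for $r=1,2,3$ & $E(\beta^*)$ & the entries of row $r$\\
$(u^s,0)$, for $s=1,2,3$ & $E(\beta^*)$ & the entries of column $s$\\
$(\rho(u),0)$ & $E(\beta)$ & the entries of $u$\\
$(\kappa(u),0)$ & $E(\beta)$ & the entries of $u$\\
$t$ & $\Z_2$ & $t$\\
$1+t+q(u)$ & $\Z_2$ & all the variables
\end{tabular}
\end{center}
Let $\cD$ be the set of elements of $\prod_jH_j$ of the form
$$\big((u_1,c_1),(u_2,c_2),(u_3,c_3),(u^1,c_4),(u^2,c_5),(u^3,c_6),(\rho(u),c_7),(\kappa(u),c_8),c_9,c_{10}\big),$$
with $u$ and the bits $c_j$ arbitrary. It is a subgroup and it contains every $\varphi(u,t)$. On $\cD$ we define
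$$f=q(u)+c_1+\dots+c_{10}.$$
When two elements of $\cD$ are multiplied, their matrices are added, and their sums $c_1+\dots+c_{10}$ are added together with the eight swappers. By Lemma~\ref{lemm:swap}, these swappers cancel the term $q(u+u')+q(u)+q(u')$. Hence $f$ is a homomorphism. Moreover $f(\varphi(u,t))=q(u)+t+(1+t+q(u))=1$. So we have a local system.

Let $\mu$ be zero except at the following seven points.
\begin{center}
\begin{tabular}{c|cccc|ccc}
$u_1$ & 000 & 011 & 000 & 101 & 101 & 000 & 011\\
$u_2$ & 000 & 101 & 011 & 000 & 011 & 101 & 000\\
$u_3$ & 000 & 110 & 011 & 101 & 110 & 101 & 011\\
$t$ & 1 & 0 & 0 & 0 & 1 & 0 & 0\\\hline
inversions & 0 & 7 & 1 & 1 & 6 & 1 & 1\\\hline
$\mu$ & $1$ & $1$ & $1$ & $1$ & $-1$ & $-1$ & $-1$
\end{tabular}
\end{center}
The sum of $\mu$ is $1$. We check (\ref{eq:design}), where now $T=\emptyset$. At the seven points we have $\rho(u)=\kappa(u)=0$ and $1+t+q(u)=0$, which settles three of the maps. The two points with $t=1$ have opposite signs. For each $r$, every nonzero value of $u_r$ that occurs does so once with each sign. The same is true for the columns, because transposition fixes the first five matrices and exchanges the last two.
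\end{proof}

\begin{theo}\label{theo:Q8}
For every $K\ge20$ there is an access structure $\Gamma$ on $n=10K^{10}$ parties with the following properties.
\begin{enumerate}
\item $\Gamma$ has a homomorphic scheme with secret in $\Z_2$ and with every share in $\Z_2\times\cQ_8$ or in $\Z_2$. Its information ratio is at most $4$.
\item Every abelian scheme for $\Gamma$ has average information ratio at least $2^{-18}K=\Omega(n^{1/10})$.
\end{enumerate}
\end{theo}

\begin{proof}
Take $\Gamma=\Gamma(\varphi,K)$ for the local system of Proposition~\ref{prop:Q8}. The scheme $\cC(\varphi,K)$ proves item 1. By Proposition~\ref{prop:lift}, an abelian scheme for $\Gamma$ has $\tau\ge2^{-11}K^{11}/10$. Thus $\tau/n\ge K/(100\cdot2^{11})\ge2^{-18}K$.
\end{proof}

In \cite{dRR} the binary span of a $\qq$-code is obtained by adjoining the swappers to the code, so its rank is at most quadratic in the logarithm of the size of the code. The same idea shows that a polynomial gap is all that schemes like the one above can give.

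\begin{prop}[Upper bound for the gap]\label{prop:upper}
Let $\cC$ be a $\qq$-scheme on $n$ parties, with secret group $\Z_2$ and $|G_i|\le2^b$ for all $i$. Then its access structure has a $\Z_2$-linear scheme with secret group $\Z_2$ and shares of at most $nb^2$ bits.
\end{prop}

\begin{proof}
By (\ref{eq:E}), we can write each share as a string of at most $b$ bits, with the identity written as the zero string. Let $A$ be qualified. Write the shares of $A$ as $(u,c)$, where $c$ collects the central bits and $u$ the remaining bits. The product has the form (\ref{eq:E}), with a vector-valued bilinear map $\beta_A$.

The secret is a homomorphism $f$ on the projection of $\cC$ to $A$. Its restriction to the elements $(0,c)$ of this projection extends to a linear form $\lambda(c)$. Then $f(u,c)+\lambda(c)$ depends only on $u$, which ranges over a subspace. Call this function $g(u)$. We have $g(0)=0$ and
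$$g(u+u')+g(u)+g(u')=\lambda(\beta_A(u,u')),$$
so $g$ is given by a polynomial of degree at most two. Hence the secret is a sum of monomials of degree one or two in the bits of $A$.

Now associate to each codeword the binary vector with the same secret in which party $i$ holds the products of each of its bits with each bit of every share, its own included. Take the linear span of these vectors. By the above, a qualified set obtains the secret as a linear function of its new shares. A codeword with secret $1$ which is trivial on a set gives a vector with secret $1$ which is zero on that set. So the unqualified sets remain unqualified.
\end{proof}

\section{Abelian schemes over cyclic $2$-groups}\label{sec:ab}

In this section we fix $\ell\ge1$ and put $D=2^\ell-1$. We give two local systems of width $4$ over cyclic $2$-groups. The first has a $\Z_p$-design of order $D$ for every odd prime $p$, and the second has one for $p=2$.

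\subsection{A local system for odd characteristic}

We use the parity contradiction of Tseitin on a grid, with the argument of \cite{Gri}.

\begin{lemm}\label{lemm:odd}
Let $L=2^\ell+4$. There is a local system of width $4$, with $2L(L-1)$ variables and $L^2$ maps to $\Z_2$, which has a $\Z_p$-design of order $D$ for every odd prime $p$.
\end{lemm}

\begin{proof}
The variables are indexed by the edges of the grid with $L\times L$ vertices. For a set $T$ of edges let $z(T)=\sum_{e\in T}z_e$. For a set $W$ of vertices, the cut $\partial W$ is the set of edges with exactly one end in $W$. Fix a vertex $j_0$. For each vertex $j$ put
$$S_j=\partial\{j\},\qquad \varphi_j=z(S_j)+\delta_{jj_0}\in\Z_2.$$
These maps add up to $1$, so they form a local system, with $f$ the sum of the coordinates.

Let $T$ be a cut with $|T|\le L-2$. At least two rows and at least one column of the grid contain no edge of $T$. All such rows lie on the same side of the cut, because they meet that column. Let $W_T$ be the other side. Put $m(T)=-1$ if $j_0\in W_T$, and $m(T)=1$ otherwise. For every other set of edges put $m(T)=0$. Since $p$ is odd, Fourier inversion gives a function $\mu$ with values in $\Z_p$ such that
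$$\sum_z\mu(z)(-1)^{z(T)}=m(T)\qquad\text{for all }T.$$
In particular $\sum_z\mu(z)=m(\emptyset)=1$.

Let $S$ consist of $S_j$ and fewer than $D$ further edges, so that $|S|\le D+3=L-2$. We claim that
$$m(T\triangle S_j)=(-1)^{\delta_{jj_0}}m(T)\qquad\text{for all }T\subseteq S .$$
If $T$ is not a cut, neither is $T\triangle S_j$, and both sides are zero. If $T$ is a cut, then $W_T$ is disjoint from some row that does not contain $j$. The set $W_T\triangle\{j\}$ is disjoint from the same row, so it equals $W_{T\triangle S_j}$. This proves the claim.

The claim says that $\sum_z\mu(z)g(z)\big(1-(-1)^{\varphi_j(z|_{S_j})}\big)=0$ for $g(z)=(-1)^{z(T)}$ with $T\subseteq S$. By linearity this holds for every function $g$ of $z|_S$. If $g$ vanishes where $\varphi_j=0$, we get $2\sum_z\mu(z)g(z)=0$, and (\ref{eq:design}) follows.
\end{proof}

\subsection{A local system for characteristic two}

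Consider a set of points divided into a left and a right side. A \emph{matching} is a partition of the points into \emph{blocks}, each of which is a singleton or a pair with one point on each side. The next lemma is the construction of Beame and Riis \cite{BR} for the prime $2$.

\begin{lemm}\label{lemm:BR}
For every $h\ge0$ there are $4^h$ points, with $2^h$ more on the left than on the right, and a list $\Omega_h$ of an odd number of matchings with the following property. Every set of fewer than $2^h$ blocks which includes a singleton is contained in an even number of members of $\Omega_h$.
\end{lemm}

\begin{proof}
For $h=0$ take one left point and its only matching. To pass from $h$ to $h+1$, replace each point $a$ by three points $a_1,a_2,a_3$ on the side of $a$ and one point $a_0$ on the opposite side. This multiplies the number of points by four and the difference of the sides by two.

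For each $\pi$ in $\Omega_h$ and each colouring $\gamma:\pi\to\{1,2,3\}$ of its blocks, put in $\Omega_{h+1}$ the matching with the blocks
$$\{a_0,a_{\gamma(B)}\}\quad(a\in B\in\pi)\qquad\text{and}\qquad B_k=\{a_k:a\in B\}\quad(B\in\pi,\ k\in\{1,2,3\}\setminus\{\gamma(B)\}).$$
Each $\pi$ has an odd number of colourings, so $\Omega_{h+1}$ has odd length.

Let $\cF$ be a set of fewer than $2^{h+1}$ new blocks which includes a singleton. We count modulo $2$ the pairs $(\pi,\gamma)$ whose matching contains $\cF$, and we may assume that there is at least one. Each member of $\cF$ imposes one condition on $(\pi,\gamma)$. A member $\{a_0,a_k\}$ prescribes the colour $k$ for the block of $a$. A member $B_k$ requires that $B\in\pi$ and $\gamma(B)\ne k$.

Let $\cB$ be the set of old blocks named in conditions of the second kind. These blocks are pairwise disjoint, and one of them is a singleton. Let $U$ be the set of old points which are named in conditions of the first kind and are not covered by $\cB$. For $B\in\cB$, the number $n_B$ of colours allowed for $B$ does not depend on $\pi$. If only one condition concerns $B$, then $n_B=2$ and the count is even. So we may assume that at least two conditions concern each $B\in\cB$, and then
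\begin{equation}\label{eq:half}
2|\cB|+|U|\le|\cF|<2^{h+1}.
\end{equation}

Let $\cE$ be the set of pairs of points of $U$, one on each side, with different prescribed colours. If $\pi\supseteq\cB$, a block of $\pi$ outside $\cB$ has no allowed colour when it lies in $\cE$, and it has one or three allowed colours otherwise. So our count is congruent to $\prod_Bn_B$ times the number of $\pi$ in $\Omega_h$ which contain $\cB$ and no member of $\cE$. By inclusion and exclusion, this number is congruent to
$$\sum_{\cE'\subseteq\cE}\#\{\pi\in\Omega_h:\ \cB\cup\cE'\subseteq\pi\}.$$
A term is zero unless the pairs in $\cE'$ are disjoint. In that case $|\cB\cup\cE'|\le|\cB|+|U|/2<2^h$ by (\ref{eq:half}), and the term is even by induction.
\end{proof}

\begin{lemm}\label{lemm:even}
There is a local system of width $4$, with at most $16^\ell/2$ variables and at most $16^\ell/2$ maps to $\Z_{2^{\ell+1}}$, which has a $\Z_2$-design of order $D$.
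\end{lemm}

\begin{proof}
Let $m_1$ and $m_2$ be the sizes of the left and right sides in Lemma~\ref{lemm:BR} for $h=\ell$. Thus $m_1+m_2=4^\ell$ and $m_1-m_2=2^\ell$. Take variables $a_{rs},b_{rs}\in\{0,1\}$ for $r\in[m_1]$ and $s\in[m_2]$, and set $a_{r0}=b_{0s}=0$. Consider the maps to $\Z_{2^{\ell+1}}$ given by
$$\varphi_{rs}=a_{rs}-a_{r,s-1}-b_{rs}+b_{r-1,s},\qquad \varphi'_r=1-a_{rm_2},\qquad\varphi''_s=b_{m_1s}-1 .$$
Their sum telescopes to $m_1-m_2=2^\ell$. So they form a local system, where $f$ is the sum of the coordinates, restricted to the subgroup on which it takes values in $\{0,2^\ell\}\cong\Z_2$. There are $2m_1m_2$ variables and $m_1m_2+4^\ell$ maps, and both numbers are at most $16^\ell/2$.

A matching gives an assignment of the variables. We put $a_{rs}=1$ if the left point $r$ is paired with one of the first $s$ right points, and $b_{rs}=1$ if the right point $s$ is paired with one of the first $r$ left points. The other variables are $0$. Let $\mu(z)$ be the parity of the number of members of $\Omega_\ell$ which give $z$. Then $\sum_z\mu(z)=1$.

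All the $\varphi_{rs}$ vanish on these assignments, so (\ref{eq:design}) holds for them. The map $\varphi'_r$ depends on one variable, and it is nonzero exactly when the left point $r$ is a singleton. Each variable is a sum of indicator functions of blocks. Hence, for $\varphi'_r$ and $|T|<D$, the left-hand side of (\ref{eq:design}) is a sum of terms, each of which counts the members of $\Omega_\ell$ containing this singleton and fewer than $D$ further given blocks. Since $D<2^\ell$, all these terms are even by Lemma~\ref{lemm:BR}. The same argument applies to $\varphi''_s$.
\end{proof}

\subsection{The join of the two schemes}

\begin{theo}\label{theo:ab}
Let $\ell\ge1$, $V=4\cdot16^\ell$ and $K\ge2V$. There is an access structure $\Gamma$ on $n$ parties, where $K^4\le n\le VK^4$, with the following properties.
\begin{enumerate}
\item $\Gamma$ has an abelian scheme with secret in $\Z_2$ and with every share in $\Z_2$ or in $\Z_{2^{\ell+1}}$. Its information ratio is at most $\ell+1$.
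\item Every mixed-linear scheme for $\Gamma$ has average information ratio at least
$$\frac1{32V}\left(\frac KV\right)^{2^\ell-1}.$$
\end{enumerate}
\end{theo}

\begin{proof}
Let $\varphi^1$ and $\varphi^2$ be the local systems of Lemmas~\ref{lemm:odd} and~\ref{lemm:even}. Each has at most $V$ variables, and together they have at most $V$ maps. Let $\Gamma$ be the access structure of the join of $\cC(\varphi^1,K)$ and $\cC(\varphi^2,K)$. This gives item 1 and the bounds on $n$.

A $\Z_p$-linear scheme for $\Gamma$ restricts to schemes for $\Gamma(\varphi^1,K)$ and $\Gamma(\varphi^2,K)$. We apply Proposition~\ref{prop:lift} to the first if $p$ is odd, and to the second if $p=2$. In both cases $\tau\ge2^{-5}K^4(K/V)^D$. By Lemma~\ref{lemm:sylow}, the same bound holds for mixed-linear schemes. Item 2 follows on dividing by $n$.
\end{proof}

\begin{coro}\label{coro:ab}
Each of the following statements holds for infinitely many $n$.
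\begin{enumerate}
\item Some access structure on $n$ parties has a scheme with secret in $\Z_2$ and every share in $\Z_2$ or $\Z_4$, and all its mixed-linear schemes have average information ratio $\Omega(n^{1/4})$.
\item Some access structure on $n$ parties has an abelian scheme with secret in $\Z_2$ and shares of $O(\log n)$ bits, and all its mixed-linear schemes have average information ratio $2^{\Omega(n^{1/20})}$.
\end{enumerate}
\end{coro}

\begin{proof}
For item 1 take $\ell=1$ and let $K$ grow. For item 2 take $K=2V$ and let $\ell$ grow. Then $2^{16\ell}\le n\le2^{20\ell+14}$, and the lower bound in Theorem~\ref{theo:ab} is $2^{2^\ell-4\ell-8}$.
\end{proof}

\subsection{Some final remarks}

The two separations can occur in the same access structure.

\begin{example}[Three different information ratios]\rm
Let $k$ be large. Take the join of the scheme of Theorem~\ref{theo:Q8} for $K=k^2$ and the scheme of Theorem~\ref{theo:ab} for $\ell=3$ and $K=k^5$. Both parts have $\Theta(k^{20})$ parties; let $n$ be the total. For homomorphic schemes, the information ratio of the resulting access structure is at most $4$. For abelian schemes it is $\Omega(n^{1/10})$, and it is $O(n)$ by Proposition~\ref{prop:upper} applied to the first part. For mixed-linear schemes it is $\Omega(n^{7/4})$.
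\end{example}

We have not tried to optimize the exponents or the constants, and our separating access structures are large. The gap between abelian and homomorphic schemes proved here is polynomial. We do not know whether it can be superpolynomial. By Proposition~\ref{prop:upper}, such an example with a one-bit secret would need groups other than products of $\Z_2$, $\Z_4$ and $\cQ_8$.

\end{document}
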